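\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Convolution may decrease the Poincar\'e constant\\ of a log-concave measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Poincar\'e constant of a log-concave measure is known to be monotone under convolution in dimension one, and along the heat flow in every dimension. We prove that it is not monotone under log-concave convolution. In fact, there is an isotropic, log-concave random vector $X$ such that
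\[
C_P(X+X')<C_P(X),
\]
where $X'$ is an independent copy of $X$. In any dimension $n\geq 2$, monotonicity fails for every log-concave noise whose covariance is not a scalar matrix. For Gaussian noise we find the optimal substitute: the Poincar\'e constant drops by at most the difference between the extreme eigenvalues of the covariance of the noise, and this bound is sharp in high dimensions.
\end{abstract}

\section{Introduction}

A random vector $X$ in $\R^n$ is called log-concave when it has a density $e^{-V}$, on $\R^n$ or on an affine subspace, with $V$ a convex function taking values in $\R\cup\{+\infty\}$. It is called isotropic when $\E X=0$ and $\cov(X)=\id$. The \emph{Poincar\'e constant} $C_P(X)$ is the least number $C$ such that
\[
\var F(X)\leq C\,\E|\nabla F(X)|^2
\]
for all test functions $F$. It is finite for every log-concave $X$, see \cite{KLS,bobkov}.

Let $X$ and $Z$ be independent and log-concave. Their sum is log-concave as well, and by Borovkov and Utev \cite{BU},
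\begin{equation}\label{sub}
C_P(X+Z)\leq C_P(X)+C_P(Z).
\end{equation}
This paper concerns the opposite direction. Since $X+Z$ is more spread out than $X$, it is natural to ask whether
\begin{equation}\label{mono}
C_P(X+Z)\geq C_P(X).
\end{equation}
Inequality (\ref{mono}) is true when $n=1$, by Lewis and Thompson \cite{LT}. In all dimensions, Klartag and Putterman \cite{KP} proved that for any log-concave $X$,
\begin{equation}\label{kp}
C_P(X+\sqrt t\,G)\geq C_P(X),\qquad t\geq 0,
\end{equation}
where $G$ is an independent standard Gaussian vector. Moreover, (\ref{mono}) is now known to hold up to a universal factor. Our first result is that the inequality itself is false, even when $Z$ is a copy of $X$, so that the covariance is doubled in every direction.

\begin{theorem}\label{thm1}
Let $\eta>0$, and let $X'$ always denote an independent copy of $X$. In a sufficiently high dimension there is an isotropic, log-concave random vector $X$ with
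\begin{equation}\label{main}
C_P(X)\geq 5-\eta\qquad\text{and}\qquad C_P(X+X')\leq \frac92+\eta.
\end{equation}
Furthermore, in suitable dimensions there exist:
\begin{enumerate}
\item[(a)] a log-concave $X$ with $C_P(X+X')\leq(\frac{18}{25}+\eta)\,C_P(X)$;
\item[(b)] a log-concave $X$ with an even density and with $C_P(X+X')\leq(\frac67+\eta)\,C_P(X)$;
\item[(c)] independent log-concave $X,Z$ with $C_P(X+Z)\leq(\frac9{17}+\eta)\,C_P(X)$.
\end{enumerate}
In all of these examples $X$ has a density.
\end{theorem}

The failure of (\ref{mono}) is not confined to high dimensions or to a special choice of $Z$. It occurs as soon as the covariance of $Z$ has two distinct eigenvalues.

\begin{theorem}\label{thm2}
Let $n\geq2$ and let $Z$ be a random vector in $\R^n$ with $C_P(Z)<\infty$. Write $s$ and $t$ for the smallest and the largest eigenvalue of $\cov(Z)$. Then for any $\eta>0$ there is a random vector $X$, independent of $Z$ and uniform in a convex polytope, such that
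\[
C_P(X+Z)\leq C_P(X)-\frac4{\pi^2}(t-s)+\eta.
\]
\end{theorem}

Together with (\ref{kp}), this identifies the Gaussian noises for which monotonicity holds.

\begin{corollary}
Let $n\geq 2$. A Gaussian vector $Z$ in $\R^n$ satisfies (\ref{mono}) for all independent log-concave $X$ if and only if $\cov(Z)$ is a scalar matrix.
\end{corollary}

For general Gaussian noise we determine the best dimension-free replacement for (\ref{kp}).

\begin{theorem}\label{thm3}
For any $0\leq s\leq t$,
\[
\inf\,\big[\,C_P(X+Z)-C_P(X)\,\big]=s-t .
\]
The infimum runs over all $n$, all log-concave $X$ in $\R^n$, and all independent Gaussian vectors $Z$ with $s\cdot\id\leq\cov(Z)\leq t\cdot\id$.
\end{theorem}

The lower bound in Theorem \ref{thm3} follows quickly from (\ref{sub}) and (\ref{kp}), and the new part is its sharpness. In both of the positive cases mentioned above, there is a $1$-Lipschitz map that pushes forward the law of $X+Z$ to the law of $X$. Such maps do not increase the Poincar\'e constant. Hence Theorem \ref{thm1} also shows that a log-concave measure need not be a $1$-Lipschitz image of its own convolution square.

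\medskip
Let us review what was known. Courtade \cite{courtade} refined the upper bound (\ref{sub}), and showed that the Poincar\'e constants of the normalized sums in the central limit theorem are non-increasing. As for lower bounds, Cattiaux and Guillin \cite{CG} proved that $C_P(X+G)\geq C_P(X)-1$ for log-concave $X$, and the additive term was removed in \cite{KP}. The conjecture of Kannan, Lov\'asz and Simonovits \cite{KLS} was recently proved by Bizeul, Klartag and Lehec \cite{BKL}, by Balasubramanian and Kasiviswanathan \cite{BK} and by Song and Zhang \cite{SZ}. It gives
\[
C_P(X)\leq C\,\|\cov(X)\|_{op}\leq C\,\|\cov(X+Z)\|_{op}\leq C\cdot C_P(X+Z)
\]
for a universal constant $C$; see E.~Milman \cite{milman} for explicit values. By Theorem \ref{thm1}, the best constant in the comparison of the two outer terms is at least $17/9$. We do not determine its exact value. Nor do we classify the non-Gaussian noises with scalar covariance that satisfy (\ref{mono}); by (\ref{main}), some of them do not.

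\medskip
Theorem \ref{thm2} comes from a second-order computation around a right isosceles triangle, carried out in Section \ref{sec2}. For the other two theorems we start from many independent exponential variables $Y_1,\dots,Y_N$ and adjoin one coordinate that records a normalized sum of the variables $h(Y_i)$. This construction is the suspension device of \cite{BKL}. The existence of isotropic, log-concave measures with Poincar\'e constant close to $5$ is due to Bizeul, as reported in \cite{milman}, and no novelty is claimed for the first inequality in (\ref{main}).

Our main task is to bound the Poincar\'e constant from above after convolution, with no loss in the constant. This is done in Section \ref{sec3}. The mechanism is as follows. Before convolution, the new coordinate is tied to a slowly varying function of the old ones, and their contributions to the Poincar\'e constant add up. If $h(Y_i)$ can no longer be predicted after noise is added to $Y_i$, then the tie is broken, and the sum of the two contributions becomes their maximum. In Section \ref{sec4} we find such a function $h$ far in the exponential tail. The theorems are proved in Section \ref{sec5}.

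\medskip
By a test function we mean a smooth function whose derivatives of every positive order are bounded. For log-concave measures, a standard approximation shows that the usual class of locally Lipschitz functions leads to the same constant. The exponential law has density $e^{-y}$ on $(0,\infty)$, and the Laplace law has density $e^{-|y|}/2$ on $\R$. The latter has Poincar\'e constant $4$, see \cite{BL}. The variance of a random vector is the sum of the variances of its coordinates.

\section{Small perturbations of a triangle}\label{sec2}

Fix $n\geq2$ and let $X$ be uniform in the prism
\[
K=\{(x_1,x_2)\,;\ 0\leq x_2\leq x_1\leq1\}\times[0,1/2]^{n-2}.
\]
Define $f(x)=\cos\pi x_1+\cos\pi x_2$ on all of $\R^n$. Then $\E f(X)=0$, $\E f(X)^2=1$ and $\E|\nabla f(X)|^2=\pi^2$.

Any function on $K$ extends by reflection to a function on the box $[0,1]^2\times[0,1/2]^{n-2}$ that is symmetric in $x_1,x_2$. Expand this extension in a cosine series. The only symmetric eigenfunction with eigenvalue $\pi^2$ is $f$, up to a scalar, and the next eigenvalue is $2\pi^2$. Therefore $C_P(X)=\pi^{-2}$, and any test function $\varphi$ with $\E\varphi(X)=0$ satisfies
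\begin{equation}\label{gap}
\E|\nabla(\varphi-cf)(X)|^2\leq2\left(\E|\nabla\varphi(X)|^2-\pi^2\,\E\varphi(X)^2\right),\qquad c=\E\varphi(X)f(X).
\end{equation}

\begin{proposition}\label{prop_tri}
Let $Z$ be independent of $X$, with $C_P(Z)<\infty$ and with covariance $\Sigma=(\Sigma_{ij})$. Then
\[
\liminf_{\eps\to0^+}\ \frac1{\eps^2}\left(\frac1{C_P(X+\eps Z)}-\pi^2\right)\geq-8\pi^2\,\Sigma_{12}.
\]
\end{proposition}

\begin{proof}
We may assume that $\E Z=0$. Let $M$ be any real number larger than the lower limit, and write $S=X+\eps Z$. Along a sequence $\eps\to0$ there are test functions $g=g_\eps$ with
\[
\E g(S)=0,\qquad\E g(S)^2=1,\qquad\E|\nabla g(S)|^2\leq\pi^2+M\eps^2.
\]
We need to show that $M\geq-8\pi^2\Sigma_{12}$. Put $\varphi(x)=\E g(x+\eps Z)$ and
\[
A=\E\var(\nabla g(S)\mid X),\qquad B=\E\var(g(S)\mid X).
\]
Then $\E\varphi(X)=0$, $\E\varphi(X)^2=1-B$ and $\E|\nabla\varphi(X)|^2\leq\pi^2+M\eps^2-A$. The Poincar\'e inequality for $X$ yields
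\begin{equation}\label{AB}
A-\pi^2B\leq M\eps^2.
\end{equation}
The Poincar\'e inequality for $Z$ gives $B=O(\eps^2)$, and hence also $A=O(\eps^2)$. By (\ref{gap}), after changing the sign of $g$ if necessary, $\nabla\varphi(X)\to\nabla f(X)$ in $L^2$. Since $A\to0$ and $\nabla f$ is Lipschitz on $\R^n$, we deduce that
\begin{equation}\label{strong}
\E|\nabla(g-f)(S)|^2\longrightarrow0.
\end{equation}

We first compute the asymptotics of $B$. By (\ref{strong}) and the Poincar\'e inequality for $Z$,
\[
\E\var\big((g-f)(S)\mid X\big)=o(\eps^2).
\]
By dominated convergence, $(f(S)-f(X))/\eps$ tends to $\langle\nabla f(X),Z\rangle$ in $L^2$. Thus
\begin{equation}\label{Blim}
B/\eps^2\longrightarrow\E\langle\Sigma\nabla f(X),\nabla f(X)\rangle.
\end{equation}

Next we bound $A$ from below. The random vectors $\Xi_\eps=(\nabla g(S)-\nabla\varphi(X))/\eps$ satisfy $\E|\Xi_\eps|^2=A/\eps^2=O(1)$. We claim that they converge weakly in $L^2$ to $\nabla^2f(X)Z$. All of these vectors have conditional mean zero given $X$. It is therefore enough to test against products $\psi(X)\zeta(Z)$, where $\psi$ is smooth with compact support in the interior of $K$, and $\zeta$ is bounded, has bounded support and satisfies $\E\zeta(Z)=0$. A change of variables gives
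\[
\E\big[\Xi_\eps\,\psi(X)\zeta(Z)\big]=\frac1{|K|}\int_{\R^n}\nabla g(y)\,\E\left[\frac{\psi(y-\eps Z)-\psi(y)}\eps\,\zeta(Z)\right]dy.
\]
For small $\eps$, the inner expectation vanishes outside a fixed compact subset $K_0$ of the interior of $K$. It converges uniformly to $-\langle\nabla\psi(y),\E Z\zeta(Z)\rangle$. On $K_0$ the density of $S$ is eventually at least $1/(2|K|)$, so that $\nabla g\to\nabla f$ in $L^2(K_0)$ by (\ref{strong}). After an integration by parts, the limit equals $\E[\nabla^2f(X)Z\,\psi(X)\zeta(Z)]$, which proves the claim. Consequently,
\begin{equation}\label{Alim}
\liminf A/\eps^2\geq\E|\nabla^2f(X)Z|^2.
\end{equation}

From (\ref{AB}), (\ref{Blim}) and (\ref{Alim}) we obtain $M\geq\tr(\Sigma D)$, where
\[
D=\E\left[(\nabla^2f(X))^2-\pi^2\,\nabla f(X)\otimes\nabla f(X)\right].
\]
Only the upper left $2\times2$ block of $D$ can be non-zero. The densities of $X_1$ and $X_2$ on $[0,1]$ are $2x$ and $2(1-x)$. Hence $D_{ii}=\pi^4\,\E\cos2\pi X_i=0$ for $i=1,2$, while
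\[
D_{12}=-\pi^4\,\E[\sin\pi X_1\sin\pi X_2]=-\pi^4(2/\pi)^2=-4\pi^2.
\]
Thus $\tr(\Sigma D)=-8\pi^2\Sigma_{12}$, as required.
\end{proof}

\section{Adjoining a normalized sum}\label{sec3}

We begin with the construction and with the lower bound for its Poincar\'e constant.

\begin{lemma}\label{lem_susp}
Let $Y,Y_1,Y_2,\dots$ be i.i.d.\ with a log-concave density $e^{-V}$ on an interval. Let $h\not\equiv0$ be smooth and compactly supported in the interior of this interval. Suppose that for some $\delta>0$, the distributional second derivative of $V$ is at least $2\delta$ on the set $\{h''\neq0\}$. Let $a,\eps>0$, let $\Lambda$ be an independent Laplace variable, and put
\begin{equation}\label{defX}
X=\Big(Y_1,\dots,Y_N,\ \frac a{\sqrt N}\sum_{i=1}^N\big(h(Y_i)-\E h(Y)\big)+\eps\Lambda\Big)\in\R^{N+1}.
\end{equation}
Then $X$ is log-concave for all large $N$, and
\[
C_P(X)\geq a^2\var h(Y)+\frac{\var h(Y)}{\E h'(Y)^2}.
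\]
\end{lemma}

\begin{proof}
Up to an additive constant, minus the logarithm of the density of $X$ at $(y,x)$ is the larger of the two expressions
\[
\sum_{i=1}^N\left[V(y_i)\pm\frac{a\,(h(y_i)-\E h(Y))}{\eps\sqrt N}\right]\mp\frac x\eps.
\]
Both are convex once $a\|h''\|_\infty\leq2\delta\eps\sqrt N$. For the lower bound, consider the function $F(y,x)=ax+\beta N^{-1/2}\sum_ih(y_i)$ with $\beta=1/\E h'(Y)^2$. It satisfies $\var F(X)\geq(a^2+\beta)^2\var h(Y)$ and $\E|\nabla F(X)|^2=a^2+\beta$.
\end{proof}

After a convolution, the summands in the last coordinate are no longer functions of the first $N$ coordinates. The next proposition covers this situation.

\begin{proposition}\label{prop_up}
Let $(U_i,H_i)_{i\geq1}$ be i.i.d.\ pairs of real random variables, with $H_1$ bounded and centered and with $C_P(U_1)\leq P<\infty$. Let $W$ be an independent random variable with $C_P(W)<\infty$, whose density is positive and has a Lipschitz logarithm. Denote
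\[
v=\E H_1^2,\qquad\kappa^2=\var\E[H_1\mid U_1],\qquad T=\frac1{\sqrt N}\sum_{i=1}^NH_i+W.
\]
Then, with $\lambda_{\max}$ standing for the largest eigenvalue,
\[
\limsup_{N\to\infty}\,C_P(U_1,\dots,U_N,T)\leq\lambda_{\max}\begin{pmatrix}v+C_P(W)&\kappa\sqrt P\\ \kappa\sqrt P&P\end{pmatrix}.
\]
\end{proposition}

\begin{proof}
Write $U=(U_1,\dots,U_N)$ and denote points of $\R^N\times\R$ by $(u,x)$. Let $L$ be the Lipschitz constant of the logarithm of the density of $W$. If $\Delta$ is a function of the pairs $(U_i,H_i)_{i\leq N}$ with $|\Delta|\leq d$, then integrating first in $W$ gives
\begin{equation}\label{shift}
\E\Psi(U,T+\Delta)\leq e^{Ld}\,\E\Psi(U,T)\qquad\text{for all }\Psi\geq0.
\end{equation}
Let $F_0$ be a test function with $\E|\nabla F_0(U,T)|^2\leq1$. The terms $O(\cdot)$ and $o(1)$ below refer to $N\to\infty$, and are uniform in $F_0$ and in the index $i$.

\medskip
We first smooth $F_0$ in the last variable. Fix a smooth probability density $\theta$ supported in $[-1,1]$, put $r=N^{-1/4}$, and define
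\[
F(u,x)=\int F_0(u,x+r\xi)\,\theta(\xi)\,d\xi,\qquad Q=\partial_xF.
\]
Note that $\nabla Q(u,x)=-r^{-1}\int\nabla F_0(u,x+r\xi)\,\theta'(\xi)\,d\xi$. By the Cauchy--Schwarz inequality and (\ref{shift}), with all functions evaluated at $(U,T)$,
\begin{equation}\label{smooth}
\E(F-F_0)^2=O(r^2),\qquad\E|\nabla F|^2\leq1+o(1),\qquad\E|\nabla Q|^2=O(\sqrt N).
\end{equation}
Set $\alpha^2=\E Q(U,T)^2$ and $\beta^2=\sum_{i\leq N}\E\,(\partial_iF(U,T))^2$, so that $\alpha^2+\beta^2\leq1+o(1)$.

\medskip
Let $\E_i$, $\var_i$ and $\cov_i$ refer to integration in the pair $(U_i,H_i)$ alone. The Efron--Stein inequality \cite{ES} and the Poincar\'e inequality for $W$ give
\begin{equation}\label{es}
\var F(U,T)\leq\sum_{i=1}^N\E\var_iF(U,T)+C_P(W)\,\alpha^2.
\end{equation}
Put $\Delta_i=H_i/\sqrt N$ and $T_i=T-\Delta_i$, and observe that $T_i$ does not depend on the $i$-th pair. Abbreviate $F_i=F(U,T_i)$ and $Q_i=Q(U,T_i)$. Define $R_i$ by
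\begin{equation}\label{taylor}
F(U,T)=F_i+\Delta_i\,\E_iQ_i+R_i.
\end{equation}
According to Taylor's formula,
\[
|R_i|\leq|\Delta_i|\cdot|Q_i-\E_iQ_i|+\Delta_i^2\int_0^1|\partial_xQ(U,T_i+\xi\Delta_i)|\,d\xi.
\]
Recall that $|\Delta_i|=O(N^{-1/2})$. We apply the Poincar\'e inequality for $U_i$ to the first term, and then (\ref{shift}) to both terms. This yields
\[
\E R_i^2\leq O(N^{-1})\,\E\,(\partial_iQ(U,T))^2+O(N^{-2})\,\E\,(\partial_xQ(U,T))^2.
\]
Summing over $i$ and using (\ref{smooth}),
\begin{equation}\label{rem}
\sum_{i=1}^N\E R_i^2=O(N^{-1/2}).
\end{equation}

We turn to the main part of (\ref{taylor}). Since $F_i$ depends on the $i$-th pair only through $U_i$,
\[
|\cov_i(F_i,\Delta_i)|=\frac{\big|\cov_i(F_i,\E[H_i\mid U_i])\big|}{\sqrt N}\leq\frac\kappa{\sqrt N}\sqrt{\var_iF_i}.
\]
Therefore
\[
\var_i(F_i+\Delta_i\E_iQ_i)\leq\var_iF_i+\frac{2\kappa}{\sqrt N}\,|\E_iQ_i|\sqrt{\var_iF_i}+\frac vN(\E_iQ_i)^2.
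\]
By (\ref{shift}) we have $\E(\E_iQ_i)^2\leq(1+o(1))\alpha^2$. By the Poincar\'e inequality for $U_i$ and (\ref{shift}) we have $\sum_i\E\var_iF_i\leq(1+o(1))P\beta^2$. The Cauchy--Schwarz inequality now gives
\[
\sum_{i=1}^N\E\var_i(F_i+\Delta_i\E_iQ_i)\leq P\beta^2+2\kappa\sqrt P\,\alpha\beta+v\alpha^2+o(1).
\]
The right-hand side is $O(1)$. Hence, by (\ref{rem}) and the triangle inequality in $L^2$, the same estimate holds for $\sum_i\E\var_iF(U,T)$. From (\ref{es}) and (\ref{smooth}) we conclude that
\[
\var F_0(U,T)\leq\big(v+C_P(W)\big)\alpha^2+2\kappa\sqrt P\,\alpha\beta+P\beta^2+o(1).
\]
Since $\alpha^2+\beta^2\leq1+o(1)$, the proposition follows.
\end{proof}

\section{Functions that live in an exponential tail}\label{sec4}

In order to apply Proposition \ref{prop_up} we need one-dimensional bounds for $P$ and for $\kappa$. Those for $P$ come from a classical criterion, in the spirit of Chen and Wang \cite{CW}. The value in (i) below is known, compare \cite{BJM}. We include the short proofs.

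\begin{lemma}\label{lem_1d}
Let $Y,Y'$ be exponential, let $\Lambda,\Lambda'$ be Laplace and let $G$ be standard Gaussian, all of them real and independent. There is a universal constant $\sigma_0>0$ such that:
\begin{enumerate}
\item[(i)] $C_P(Y+Y')\leq9/2$;
\item[(ii)] $C_P(\Lambda+\Lambda')\leq6$;
\item[(iii)] $C_P(Y+\sigma G)\leq4$ for $0<\sigma\leq\sigma_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho=e^{-V}$ be a probability density on an open interval $I$, with $V$ of class $C^2$. Put $J=(V')^2/4+V''/2$, and suppose that for some $\lambda>0$,
\begin{equation}\label{hardy}
\int_I\big((g')^2+Jg^2\big)\geq\lambda\int_Ig^2\qquad\text{for all }g\in C_c^1(I).
\end{equation}
Substituting $g=w/\sqrt\rho$ turns this into $\int(w')^2/\rho\geq\lambda\int w^2/\rho$. Thus for any test function $\varphi$ and any $w\in C_c^1(I)$,
\[
\int\varphi\,\frac{w'}\rho\,\rho=-\int\varphi'w\leq\lambda^{-1/2}\,\|\varphi'\|_{L^2(\rho)}\,\|w'/\rho\|_{L^2(\rho)}.
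\]
The functions $w'/\rho$ are dense among the centered functions of $L^2(\rho)$. Hence (\ref{hardy}) implies that the Poincar\'e constant of $\rho$ is at most $1/\lambda$.

In case (i) we have $\rho(u)=ue^{-u}$ on $(0,\infty)$, and
\[
J=\frac14-\frac1{2u}+\frac3{4u^2}=b^2+b'+\frac29,\qquad\text{where } b(u)=\frac3{2u}-\frac16.
\]
Since $\int\big((g')^2+(b^2+b')g^2\big)=\int(g'-bg)^2\geq0$, we obtain (\ref{hardy}) with $\lambda=2/9$.

In case (ii) the density $\rho(u)=(1+|u|)e^{-|u|}/4$ is of class $C^2$, and
\[
J=\frac{u^2+2}{4(1+|u|)^2}=\frac16+\frac{(|u|-2)^2}{12(1+|u|)^2}\geq\frac16.
\]

In case (iii) we have $\rho(u)=e^{\sigma^2/2-u}\Phi(z)$, where $z=u/\sigma-\sigma$ and $\Phi$ is the standard normal distribution function. With $m=\Phi'/\Phi$ we find that $V'=1-m(z)/\sigma$ and $V''=m(z)(m(z)+z)/\sigma^2$. Therefore
\[
J=\frac14+\frac{m(z)}{2\sigma^2}\left(\frac32\,m(z)+z-\sigma\right).
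\]
Since $m(z)>\max\{0,-z\}$, the continuous function $\frac32m(z)+z$ is positive and tends to infinity as $|z|\to\infty$. Let $\sigma_0$ be its minimum. Then $J\geq1/4$ for $\sigma\leq\sigma_0$.
\end{proof}

Fix a smooth function $\psi$ with compact support in $(1,2)$ and with $\int\psi^2=1$. For $R\geq1$ define
\[
\psi_R(y)=R^{-1/2}\psi(y/R),\qquad h_R(y)=e^{y/2}\psi_R(y).
\]
If $Y$ is exponential, then
\begin{equation}\label{hR}
\E h_R(Y)^2=1,\qquad\E h_R'(Y)^2=\frac14+\frac1{R^2}\int(\psi')^2,\qquad\lim_{R\to\infty}\E(1+Y)|h_R(Y)|=0.
\end{equation}
Thus $h_R$ is almost extremal in the Poincar\'e inequality, and almost orthogonal to the affine functions. We now estimate how well it can be predicted from a noisy observation.

\begin{lemma}\label{lem_tail}
Let $Y$ be exponential or Laplace, and let $\zeta$ be an independent real random variable with $\E e^{\zeta/2}<\infty$. Then
\[
\limsup_{R\to\infty}\ \E\big(\E[h_R(Y)\mid Y+\zeta]\big)^2\leq\frac{(\E e^{\zeta/2})^2}{\E e^\zeta},
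\]
where the right-hand side is zero if $\E e^\zeta=\infty$.
\end{lemma}

\begin{proof}
Let $\rho$ be the density of $U=Y+\zeta$ and write $k(U)=\E[h_R(Y)\mid U]$. Since $h_R$ vanishes to the left of $R$, Jensen's inequality gives
\[
\E k(U)^2\,\mathbf 1_{\{U<R/2\}}\leq\E h_R(Y)^2\,\mathbf 1_{\{U<R/2\}}\leq\PP(\zeta<-R/2)\longrightarrow0.
\]
Set $c=1$ in the exponential case and $c=1/2$ in the Laplace case. Then
\[
\rho(u)\geq c\,e^{-u}\,\E e^\zeta\mathbf 1_{\{\zeta<u\}},\qquad k(u)\rho(u)=c\,e^{-u/2}\,\E\big[e^{\zeta/2}\psi_R(u-\zeta)\big].
\]
By Minkowski's inequality, the last expectation has norm at most $\E e^{\zeta/2}$ in $L^2(du)$. Hence for large $R$,
\[
\int_{R/2}^\infty k^2\rho\leq\frac{(\E e^{\zeta/2})^2}{\E e^\zeta\mathbf 1_{\{\zeta<R/2\}}}.
\]
The lemma follows by monotone convergence.
\end{proof}

\section{Proofs of the main results}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm2}]
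Choose orthonormal coordinates in which $e_1+e_2$ and $e_1-e_2$ are eigenvectors of $\Sigma=\cov(Z)$, with eigenvalues $s$ and $t$ respectively. Then $\Sigma_{12}=(s-t)/2$. Let $X$ be as in Section \ref{sec2}. By Proposition \ref{prop_tri},
\[
C_P(X+\eps Z)\leq\frac1{\pi^2}-\frac4{\pi^2}(t-s)\eps^2+o(\eps^2).
\]
Dividing by $\eps^2$ gives $C_P(X/\eps+Z)\leq C_P(X/\eps)-4(t-s)/\pi^2+o(1)$. The vector $X/\eps$ has the required property when $\eps$ is small.
\end{proof}

The other two theorems use a common family of examples, which depends on $a>0$ and on four auxiliary parameters $R,\eps,\delta,N$. In the \emph{one-sided case} we start from the exponential law and take $h=h_R$. In the \emph{even case} we start from the Laplace law and take $h(y)=h_R(y)-h_R(-y)$. In both cases we let $Y$ have density proportional to $e^{-V}$ on the support of the initial law, where
\[
V(y)=|y|+\delta\,(2R-|y|)_+^2,\qquad0<\delta\leq\frac1{4R}.
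\]
This function is convex, and $V''=2\delta$ on the support of $h$. Define $X$ by (\ref{defX}). By Lemma \ref{lem_susp} it is log-concave for large $N$. In the even case its density is even, because $h$ is odd.

For fixed $a$, we let $N\to\infty$, then $\delta\to0$, then $\eps\to0$ and finally $R\to\infty$. From now on, $o(1)$ refers to this iterated limit.

Let us explain why the parameter $\delta$ does not affect our estimates. For fixed $R$, the density of $Y$ with respect to the initial law tends to $1$ uniformly as $\delta\to0$. The same is then true for the joint law of each pair $(U_1,H_1)$ used below, before $H_1$ is centered. By the Holley--Stroock argument \cite{HS}, multiplying a density by a function with values in $[e^{-\omega},e^\omega]$ changes the Poincar\'e constant by a factor of at most $e^{2\omega}$. The parameter $v$ clearly converges. So does $\kappa$, since for bounded $H$,
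\[
\big\|\E[H\mid U]\big\|_2=\sup_\varphi\frac{\E H\varphi(U)}{\|\varphi(U)\|_2},
\]
and these quotients converge uniformly in $\varphi$. We may therefore compute all one-dimensional quantities at $\delta=0$. In particular, Lemma \ref{lem_susp} and (\ref{hR}) give, in both cases,
\begin{equation}\label{low}
C_P(X)\geq a^2+4-o(1).
\end{equation}
In each application of Proposition \ref{prop_up}, the variable $W$ is the sum of $\eps\Lambda$ and an independent variable. The logarithm of its density is thus $(1/\eps)$-Lipschitz.

\begin{proof}[Proof of Theorem \ref{thm1}]
The vector $X+X'$ has the form considered in Proposition \ref{prop_up}, with
\[
U_i=Y_i+Y_i',\qquad H_i=a\big(h(Y_i)+h(Y_i')-2\E h(Y)\big),\qquad W=\eps(\Lambda+\Lambda').
\]
Here $v=2a^2+o(1)$ and $C_P(W)\leq6\eps^2$. By symmetry,
\[
\kappa\leq2a\,\big\|\E[h(Y_1)\mid Y_1+Y_1']\big\|_2.
\]
An exponential or Laplace variable $\zeta$ has $\E e^{\zeta/2}<\infty$ and $\E e^\zeta=\infty$. Hence $\kappa=o(1)$ by Lemma \ref{lem_tail}. In the even case we apply the lemma to $h_R$ and, by reflection, to $h_R(-\,\cdot)$. Proposition \ref{prop_up} and Lemma \ref{lem_1d} now yield
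\begin{equation}\label{up}
C_P(X+X')\leq\max\{2a^2,P\}+o(1),
\end{equation}
where $P=9/2$ in the one-sided case and $P=6$ in the even case.

In the one-sided case with $a^2=9/4$, the right-hand sides of (\ref{up}) and (\ref{low}) tend to $9/2$ and $25/4$. This proves (a). In the even case with $a^2=3$ they tend to $6$ and $7$, which proves (b).

Next, take the one-sided case with $a=1$, so that the two limits are $9/2$ and $5$. The covariance of the first $N$ coordinates of $X$ is $(1+o(1))\id$, and the last coordinate has variance $1+o(1)$. The vector of covariances between the last coordinate and the others has Euclidean norm $|\cov(Y,h(Y))|$, which is $o(1)$ by (\ref{hR}). Thus $\|\cov(X)-\id\|_{op}=o(1)$. Replacing $X$ by the isotropic vector $\cov(X)^{-1/2}(X-\E X)$ changes both Poincar\'e constants by a factor $1+o(1)$, and (\ref{main}) follows.

For (c), take the one-sided case with $a^2=9/2$, and let $Z=(\zeta_1,\dots,\zeta_N,0)$ with independent exponential variables $\zeta_i$. Apply Proposition \ref{prop_up} with $U_i=Y_i+\zeta_i$, $H_i=a(h(Y_i)-\E h(Y))$ and $W=\eps\Lambda$. Again $\kappa=o(1)$, and so $C_P(X+Z)\leq9/2+o(1)$. On the other hand, $C_P(X)\geq17/2-o(1)$ by (\ref{low}).
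\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $X$ and $Z$ be as in the statement, and let $Z'$ be an independent Gaussian vector with covariance $t\cdot\id-\cov(Z)\leq(t-s)\id$. By (\ref{kp}) and (\ref{sub}),
\[
C_P(X)\leq C_P(X+Z+Z')\leq C_P(X+Z)+t-s.
\]
Hence the infimum is at least $s-t$.

For the reverse inequality we may assume that $t>0$. Fix a large number $\ell$, and put $\sigma^2=t/\ell^2\leq\sigma_0^2$ and $b=s/\ell^2$. Let $X$ be the one-sided example with $a>2$, and let
\[
Z=(\sigma G_1,\dots,\sigma G_N,\sqrt b\,G_0)
\]
with independent standard Gaussian variables $G_i$. We apply Proposition \ref{prop_up} with
\[
U_i=Y_i+\sigma G_i,\qquad H_i=a\big(h(Y_i)-\E h(Y)\big),\qquad W=\eps\Lambda+\sqrt b\,G_0.
\]
Here $v=a^2+o(1)$, and $C_P(W)\leq b+4\eps^2$ by (\ref{sub}). Lemma \ref{lem_1d}(iii) allows us to take $P=4+o(1)$, and Lemma \ref{lem_tail} gives $\kappa^2\leq a^2e^{-\sigma^2/4}+o(1)$. When $p>4$, the largest eigenvalue of $\left(\begin{smallmatrix}p&q\\q&4\end{smallmatrix}\right)$ is at most $p+q^2/(p-4)$. Therefore
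\[
C_P(X+Z)\leq a^2+b+\frac{4a^2e^{-\sigma^2/4}}{a^2+b-4}+o(1).
\]
We subtract (\ref{low}) and multiply both vectors by $\ell$. The covariance of $\ell Z$ is the diagonal matrix with entries $t,\dots,t,s$, so the pair $(\ell X,\ell Z)$ is admissible. Passing to the iterated limit and then letting $a\to\infty$, we see that the infimum is at most
\[
s-4\ell^2\left(1-e^{-t/(4\ell^2)}\right).
\]
This tends to $s-t$ as $\ell\to\infty$.
\end{proof}

\end{document}
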